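\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{A short proof of the transference theorems \\ for Diophantine approximation with weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{minkowski}{Minkowski's linear forms theorem}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tr}[1]{{#1}^\top}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of O.\,N.\,German's transference inequalities for weighted Diophantine exponents, both regular and uniform. One computation serves for both inequalities, and Minkowski's linear forms theorem is the only result we take from the geometry of numbers.
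\end{abstract}

\section{Introduction}\label{sec:intro}

The transference principle goes back to A.\,Ya.\,Khintchine \cite{khintchine}, who found in 1926 that good simultaneous approximations to several numbers force small values of the linear form with these coefficients, and conversely. F.\,Dyson \cite{dyson} extended the principle to an arbitrary matrix
\[
  \Theta\in\R^{n\times m},\qquad d=m+n\geq3,
\]
and its transpose $\tr\Theta$. Write $|\cdot|$ for the sup-norm. Let $\omega(\Theta)$ be the supremum of those $\gamma$ for which the inequalities
\[
  |\vec x|^m\leq t,\qquad|\Theta\vec x-\vec y|^n\leq t^{-\gamma}
\]
have a nonzero solution $(\vec x,\vec y)\in\Z^m\times\Z^n$ for arbitrarily large $t$. Dyson's theorem says that
\begin{equation}\label{eq:Dyson}
  \omega(\tr\Theta)\geq\frac{n-1+m\omega(\Theta)}{n+(m-1)\omega(\Theta)}\,.
\end{equation}

Asking for a solution for all large $t$ leads to the uniform exponent $\hat\omega(\Theta)$, for which more is true. V.\,Jarn\'{i}k \cite{jarnik} discovered the identity $\hat\omega(\tr\Theta)+\hat\omega(\Theta)^{-1}=2$ for $n=1$, $m=2$. For general $m$ and $n$, O.\,N.\,German \cite{german_MJCNT}, \cite{german_AA} established that
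\begin{equation}\label{eq:German}
  \hat\omega(\tr\Theta)\geq
  \begin{cases}
    \dfrac{m-\hat\omega(\Theta)^{-1}}{m-1} & \text{if }\hat\omega(\Theta)\geq n/m, \\[3mm]
    \dfrac{n-1}{n-\hat\omega(\Theta)} & \text{if }\hat\omega(\Theta)\leq n/m.
  \end{cases}
\end{equation}
In \cite{german_weights} he carried \eqref{eq:Dyson} and \eqref{eq:German} over to approximation with weights. Our purpose is to give a simpler proof of the two main theorems of that paper, in their full generality.

Section \ref{sec:setting} states the theorems, reviews the existing proofs, and puts the two inequalities into a common form. Section \ref{sec:regular} treats the regular exponents and Section \ref{sec:uniform} the uniform ones. Section \ref{sec:comparison} compares the argument with the original one and records what is borrowed.

\section{Weighted setting}\label{sec:setting}

Throughout, $\pmb\sigma=(\sigma_1,\ldots,\sigma_m)$ and $\pmb\rho=(\rho_1,\ldots,\rho_n)$ are weights satisfying
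\[
  \sigma_1\geq\ldots\geq\sigma_m>0,\qquad
  \rho_1\geq\ldots\geq\rho_n>0,\qquad
  \sum_{j=1}^m\sigma_j=\sum_{i=1}^n\rho_i=1.
\]
For $\vec x\in\R^m$ and $\vec y\in\R^n$ put $|\vec x|_{\pmb\sigma}=\max_j|x_j|^{1/\sigma_j}$ and $|\vec y|_{\pmb\rho}=\max_i|y_i|^{1/\rho_i}$. We call the system
\begin{equation}\label{eq:system}
  |\vec x|_{\pmb\sigma}\leq r,\qquad
  |\Theta\vec x-\vec y|_{\pmb\rho}\leq r^{-\alpha}
\end{equation}
\emph{solvable} if it has a nonzero solution $(\vec x,\vec y)\in\Z^m\times\Z^n$.

\begin{definition}
  The \emph{regular} exponent $\omega_{\pmb\sigma,\pmb\rho}(\Theta)$ is the supremum of all $\alpha$ for which \eqref{eq:system} is solvable for arbitrarily large $r$. The \emph{uniform} exponent $\hat\omega_{\pmb\sigma,\pmb\rho}(\Theta)$ is the supremum of all $\alpha$ for which it is solvable for all sufficiently large $r$.
\end{definition}

We abbreviate
\[
  \omega=\omega_{\pmb\sigma,\pmb\rho}(\Theta),\quad
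  \hat\omega=\hat\omega_{\pmb\sigma,\pmb\rho}(\Theta),\quad
  \tr\omega=\omega_{\pmb\rho,\pmb\sigma}(\tr\Theta),\quad
  \tr{\hat\omega}=\hat\omega_{\pmb\rho,\pmb\sigma}(\tr\Theta).
\]
By Minkowski's theorem, recalled in Section \ref{sec:Mahler}, each of these is at least $1$. Here are the results to be proved.

\begin{theorem}[German \cite{german_weights}]\label{t:regular}
  For every $\Theta$,
  \begin{equation}\label{eq:regular}
    \tr\omega\geq
    \frac{\big(\rho_n^{-1}-1\big)+\sigma_m^{-1}\omega}
         {\rho_n^{-1}+\big(\sigma_m^{-1}-1\big)\omega}\,.
  \end{equation}
\end{theorem}

\begin{theorem}[German \cite{german_weights}]\label{t:uniform}
  For every $\Theta$,
  \begin{equation}\label{eq:uniform}
    \tr{\hat\omega}\geq
    \begin{cases}
      \dfrac{1-\sigma_m\hat\omega^{-1}}{1-\sigma_m} & \text{if }\hat\omega\geq\sigma_m/\rho_n, \\[3mm]
      \dfrac{1-\rho_n}{1-\rho_n\hat\omega} & \text{if }\hat\omega\leq\sigma_m/\rho_n.
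    \end{cases}
  \end{equation}
\end{theorem}

A positive number divided by zero is read as $+\infty$. If $\omega$ or $\hat\omega$ is infinite, the right-hand side is read as its limit, which is $(1-\sigma_m)^{-1}$. The weights $\sigma_j=1/m$, $\rho_i=1/n$ give back \eqref{eq:Dyson} and \eqref{eq:German}.

Theorem \ref{t:regular} sharpens an inequality of S.\,Chow, A.\,Ghosh, L.\,Guan, A.\,Marnat and D.\,Simmons \cite{CGGMS}. It is deduced in \cite{german_weights} from Mahler's transference theorem, and again in \cite{german_multi} by means of successive minima. Theorem \ref{t:uniform} is the harder of the two. Its proof in \cite{german_weights} rests on second pseudo-compounds and on a construction of `nodes' and `leaves' (see also the survey \cite{german_survey}). Parametric geometry of numbers gives other proofs in special cases: W.\,M.\,Schmidt and L.\,Summerer \cite{SS_jarnik} treated equal weights with $\min(m,n)=1$, and Summerer \cite{summerer} treated the weighted problem with $d=3$. We are not aware of an earlier proof, other than German's, that covers all dimensions and weights.

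\paragraph{A common form of \eqref{eq:regular} and \eqref{eq:uniform}.}

For $\alpha\geq1$ let $\kappa=\kappa(\alpha)$ be given by
\begin{equation}\label{eq:kappa}
  \kappa=\frac\alpha{\sigma_m}+\frac1{\rho_n}\ \ \text{for Theorem \ref{t:regular}},
  \qquad
  \kappa=\max\Big(\frac\alpha{\sigma_m}\,,\frac1{\rho_n}\Big)\ \ \text{for Theorem \ref{t:uniform}}.
\end{equation}
Then the right-hand sides of \eqref{eq:regular} and \eqref{eq:uniform} are the values of
\[
  F(\alpha)=\frac{\kappa-1}{\kappa-\alpha}
\]
at $\alpha=\omega$ and at $\alpha=\hat\omega$, respectively. We have $\kappa\geq\alpha$, and $\kappa\geq\max(m,n)\geq2$. So $F$ is a continuous map $[1,+\infty]\to[1,+\infty]$ with $F(1)=1$. In particular, there is nothing to prove when the exponent of $\Theta$ equals $1$.

Otherwise we fix real numbers $\alpha,\gamma>1$ with $\gamma\leq F(\alpha)$, that is, with
\begin{equation}\label{eq:parameters}
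  \kappa(\gamma-1)\leq\alpha\gamma-1.
\end{equation}
It is enough to show that
\begin{equation}\label{eq:goal}
  \omega>\alpha\implies\tr\omega\geq\gamma,
  \qquad\text{respectively,}\qquad
  \hat\omega>\alpha\implies\tr{\hat\omega}\geq\gamma.
\end{equation}
Indeed, the theorems follow on letting $\gamma$ tend to $F(\alpha)$, and then $\alpha$ to $\omega$ or $\hat\omega$.

\section{Regular transference with weights}\label{sec:regular}

This Section contains the proof of Theorem \ref{t:regular}. Its lemmas hold for either choice of $\kappa$ and will be used again for Theorem \ref{t:uniform}.

\subsection{Mahler's argument for one or two points}\label{sec:Mahler}

All lattices have full rank in $\R^d$. The dual $\La^\ast$ of a lattice $\La$ consists of the vectors $\vec w$ such that $\langle\vec z,\vec w\rangle\in\Z$ for all $\vec z\in\La$, and $\det\La^\ast=(\det\La)^{-1}$. We need the following classical fact (see \cite[Appendix B]{cassels}).

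\begin{minkowski}
  Let $\Gamma$ be a lattice, let $L_1,\ldots,L_d$ be linear forms on $\R^d$ with determinant $D\neq0$, and let $c_1,\ldots,c_d>0$ satisfy $c_1\cdots c_d\geq|D|\det\Gamma$. Then some nonzero $\vec w\in\Gamma$ satisfies $|L_i(\vec w)|<c_i$ for $i<d$ and $|L_d(\vec w)|\leq c_d$.
\end{minkowski}

Put $c=2d^{3/2}$.

\begin{lemma}\label{l:dual_point}
  Let $k\in\{1,2\}$. If a lattice $\La$ contains linearly independent points $\vec a_1,\ldots,\vec a_k$ with $|\vec a_1|\cdots|\vec a_k|\leq2\det\La$, then $\La^\ast$ contains a nonzero point $\vec w$ with $|\vec w|\leq c$.
\end{lemma}

\begin{proof}
  Let $\vec e_{k+1},\ldots,\vec e_d$ be an orthonormal basis of the orthogonal complement of $\vec a_1,\ldots,\vec a_k$. By Hadamard's inequality, the determinant $D$ of these $d$ vectors satisfies
  \[
    0<|D|\leq d^{k/2}|\vec a_1|\cdots|\vec a_k|\leq2d\det\La.
  \]
  Since $k<d$, this gives $|D|\det\La^\ast\leq(2d)^{d-k}$. So Minkowski's theorem yields a nonzero $\vec w\in\La^\ast$ with
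  \[
    |\langle\vec a_i,\vec w\rangle|<1\quad(i\leq k),\qquad
    |\langle\vec e_j,\vec w\rangle|\leq2d\quad(j>k).
  \]
  The numbers $\langle\vec a_i,\vec w\rangle$ are integers, so they vanish. Hence $\vec w=\sum_{j>k}\langle\vec e_j,\vec w\rangle\vec e_j$, and even its Euclidean length is at most $2d\sqrt d$.
\end{proof}

\subsection{A rescaled lattice and its dual}\label{sec:lattice}

We write points of $\R^d=\R^m\times\R^n$ as $\vec z=(\vec z',\vec z'')$ and consider the boxes
\[
  \cB(p,q)=\big\{\vec z\in\R^d\ \big|\ |\vec z'|\leq p,\ |\vec z''|\leq q\big\}.
\]
For $t>1$ let $\La_t$ be the lattice of all points
\begin{equation}\label{eq:lattice}
  \Big(\big(t^{-\gamma\sigma_j}x_j\big)_{j\leq m},\ \big(t^{\rho_i}(\Theta\vec x-\vec y)_i\big)_{i\leq n}\Big),
  \qquad(\vec x,\vec y)\in\Z^m\times\Z^n.
\end{equation}
Its determinant is $\Delta=t^{1-\gamma}<1$. Its dual $\La_t^\ast$ consists of the points
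\begin{equation}\label{eq:dual_lattice}
  \Big(\big(t^{\gamma\sigma_j}(\vec u-\tr\Theta\vec v)_j\big)_{j\leq m},\ \big(t^{-\rho_i}v_i\big)_{i\leq n}\Big),
  \qquad(\vec u,\vec v)\in\Z^m\times\Z^n,
\end{equation}
because the inner product of \eqref{eq:lattice} and \eqref{eq:dual_lattice} is the unimodular form $\langle\vec x,\vec u\rangle-\langle\vec y,\vec v\rangle$.

A nonzero point of $\La_t^\ast$ of norm at most $c$ gives a nonzero integer pair $(\vec u,\vec v)$ with
\[
  |\vec v|_{\pmb\rho}\leq c^{1/\rho_n}t,\qquad
  |\tr\Theta\vec v-\vec u|_{\pmb\sigma}\leq c^{1/\sigma_m}t^{-\gamma}.
\]
Constant factors do not affect exponents. So, if such a point exists for arbitrarily large $t$, then $\tr\omega\geq\gamma$, and if it exists for all large $t$, then $\tr{\hat\omega}\geq\gamma$. Thus \eqref{eq:goal} will follow once we verify the hypothesis of Lemma \ref{l:dual_point} for $\La_t$, for arbitrarily large $t$ in the regular case and for all large $t$ in the uniform case.

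The next lemma converts solutions of \eqref{eq:system} into points of $\La_t$.

\begin{lemma}\label{l:box}
  Let $p,q\in(0,1]$ satisfy $p^{\alpha/\sigma_m}q^{1/\rho_n}\geq\Delta^\kappa$, and put $r=t^\gamma p^{1/\sigma_m}$. Then $r\geq t^{1/\alpha}$. If \eqref{eq:system} is solvable for this $r$, then $\cB(p,q)$ contains a nonzero point of $\La_t$.
\end{lemma}

\begin{proof}
  Condition \eqref{eq:parameters} says that $\Delta^{-\kappa}\leq t^{\alpha\gamma-1}$. Therefore
  \[
    r^{-\alpha}=t^{-\alpha\gamma}p^{-\alpha/\sigma_m}
    \leq t^{-\alpha\gamma}\Delta^{-\kappa}q^{1/\rho_n}
    \leq t^{-1}q^{1/\rho_n},
  \]
  and in particular $r\geq t^{1/\alpha}$. As $\sigma_m$ and $\rho_n$ are the smallest weights, every solution of \eqref{eq:system} satisfies
  \[
    t^{-\gamma\sigma_j}|x_j|\leq p^{\sigma_j/\sigma_m}\leq p,\qquad
    t^{\rho_i}|(\Theta\vec x-\vec y)_i|\leq q^{\rho_i/\rho_n}\leq q.
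  \]
  So the corresponding point \eqref{eq:lattice} lies in $\cB(p,q)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:regular}}

Let $\omega>\alpha$, so that \eqref{eq:system} is solvable for arbitrarily large $r$. Here $\kappa$ is the sum in \eqref{eq:kappa}, so Lemma \ref{l:box} applies with $p=q=\Delta$. The corresponding $r$ is a fixed power of $t$, with a positive exponent because $r\geq t^{1/\alpha}$. Hence, for arbitrarily large $t$, there is a nonzero $\vec a\in\La_t$ with $|\vec a|\leq\Delta$. This is the hypothesis of Lemma \ref{l:dual_point} with $k=1$, and so $\tr\omega\geq\gamma$. \qed

\section{Uniform transference with weights}\label{sec:uniform}

Theorem \ref{t:uniform} needs one more observation, which involves neither weights nor exponents.

\subsection{A shortest point and its companion}

\begin{lemma}\label{l:two_points}
  Let $\La$ be a lattice and let $0<\Delta\leq1$. Suppose that every box $\cB(p,q)$ with $p,q\in(0,1]$ and $pq=\Delta$ contains a nonzero point of $\La$. Let $\vec a$ be a nonzero point of $\La$ of least sup-norm. Then either $|\vec a|\leq2\Delta$, or $|\vec a|\,|\vec b|\leq2\Delta$ for some $\vec b\in\La$ linearly independent of $\vec a$.
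\end{lemma}

\begin{proof}
  Put $\mu=|\vec a|$. The box $\cB(\sqrt\Delta,\sqrt\Delta)$ shows that $\mu\leq1$. Suppose that $\mu>2\Delta$. Then $\mu/2$ and $2\Delta/\mu$ lie in $(0,1]$, and their product is $\Delta$.

  The two blocks of coordinates play symmetric roles, so we may assume that $|\vec a'|=\mu$. Take a nonzero point $\vec b\in\La$ in $\cB(\mu/2,\,2\Delta/\mu)$. By the minimality of $\mu$,
  \[
    |\vec b'|\leq\mu/2<\mu\leq|\vec b|.
  \]
  So the norm of $\vec b$ is not attained in the first block. This has two consequences. First, $\vec b$ is not a real multiple of $\vec a$. Second, $|\vec b|=|\vec b''|\leq2\Delta/\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{t:uniform}}

Let $\hat\omega>\alpha$, and let $t$ be so large that \eqref{eq:system} is solvable for every $r\geq t^{1/\alpha}$. Now $\kappa$ is the maximum in \eqref{eq:kappa}. So for all $p,q\in(0,1]$ with $pq=\Delta$ we have
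\[
  p^{\alpha/\sigma_m}q^{1/\rho_n}\geq(pq)^\kappa=\Delta^\kappa,
\]
and by Lemma \ref{l:box} the box $\cB(p,q)$ contains a nonzero point of $\La_t$. Since $\det\La_t=\Delta$, Lemma \ref{l:two_points} gives the hypothesis of Lemma \ref{l:dual_point}, with $k=1$ or $k=2$. This holds for all large $t$, and so $\tr{\hat\omega}\geq\gamma$. \qed

\section{Comparison with the original proof}\label{sec:comparison}

The general plan is German's \cite{german_MJCNT}, \cite{german_weights}: uniform approximation supplies either one very small lattice point or a small pair of points, and in both cases one passes to the dual lattice. Lemma \ref{l:dual_point} is not new in substance either. For $k=1$ it is a form of Mahler's theorem \cite{mahler}, and for $k=2$ it is a crude form of the theorem on second pseudo-compounds in \cite{german_weights}. We proved it by Mahler's device of making an integer-valued form smaller than $1$. Lemma \ref{l:two_points} is related to the use of coincidences of the first two successive minima in parametric geometry of numbers \cite{SS_parametric}. Distinguishing the facet on which a shortest point lies is also a step in the work of German and N.\,G.\,Moshchevitin \cite{german_moshchevitin} on a different inequality.

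For Theorem \ref{t:regular}, whose original derivation from Mahler's theorem is already brief, the gain is only that it shares its computation with Theorem \ref{t:uniform}. For Theorem \ref{t:uniform} the savings come from two choices.

The first is to rescale the lattice and discard the weights \emph{before} looking for the two points. After Lemma \ref{l:box}, a single product $|\vec a|\,|\vec b|$ has to be bounded. This removes the three groups of estimates for the coordinates of a wedge product made in \cite{german_weights}. It also allows the crude Lemma \ref{l:dual_point} to replace the theorem on second pseudo-compounds, whose proof uses Vaaler's theorem on sections of a cube and the equality of determinants of orthogonal sublattices. The price is a larger constant $c$, which has no effect on the exponents.

The second is to start from a shortest point of the rescaled lattice. Its norm tells us which box contains the second point, and both linear independence and the bound for the product follow from one line of inequalities. This replaces the families of `nodes', `anti-nodes' and `leaves', together with the perturbation argument that accompanies them.

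\end{document}
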